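# Invariant tori of coupled periodically driven double-well Duffing oscillators: a sharp frequency bound and arbitrarily long doubling cascades

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many independent frequencies the motion of $N$ coupled, equally damped, periodically driven oscillators can have. For forces derived from a potential, a $C^1$ quasiperiodic solution has at most $N$ frequencies, the driving frequency included. For every $N$, a chain of double-well Duffing oscillators driven at one end attains this bound on an attracting torus. In particular, the two-oscillator model studied numerically by Kenfack has no invariant $C^1$ three-torus for any parameter values. Its two-tori can nevertheless double any prescribed number of times as the driving amplitude alone is varied, and further variation produces chaos. All results are proved analytically.

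## I. Introduction

Coupled anharmonic oscillators often reach chaos through invariant tori. A two-torus may acquire a third frequency, as in the scenario of Newhouse, Ruelle and Takens [1], or it may double several times before it breaks up [2]. Which of these routes a given system can take is usually judged by simulation.

Here we settle the question for coupled Duffing oscillators. Kozlowski et al. [3] found Hopf bifurcations in a driven pair of single-well oscillators. Kenfack [4], whose study motivates ours, observed many Hopf bifurcations in the double-well pair and reported torus doubling. Vincent and Kenfack [5] observed torus breakdown for non-identical oscillators. Borkowski and Stefanski [6] found three-frequency motion in a ring with unidirectional coupling. These findings are numerical. Bakri et al. [7] combined averaging with numerical methods to obtain torus doubling in a self-excited chain.

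On the theoretical side, Dressler [8] showed that uniform damping pairs the Lyapunov exponents. Calleja et al. [9] and Arnaud and Fejoz [10] showed that the symplectic form vanishes on quasiperiodic tori of such systems, and [10] also treats invariant surfaces. This allows up to $N+1$ frequencies, and the KAM theory of [9] produces tori of that size when the positions are angles. For two oscillators it leaves the existence of a three-torus open.

We consider the chain
$$\ddot x_i+\alpha\dot x_i-x_i+x_i^3+(Lx)_i=\delta_{i1}f\cos\Omega t,\qquad i=1,\dots,N, \tag{1}$$
where $\alpha,\Omega>0$ and $L$ is the symmetric matrix with $x\cdot Lx=\sum_{i<N}k_i(x_{i+1}-x_i)^2$. For $N=2$ this is exactly the model of [4]. It is a special case of
$$\ddot x+\alpha\dot x+\nabla_xV(x,\Omega t)=0,\qquad x\in\mathbb R^N, \tag{2}$$
with $V$ smooth and $2\pi$-periodic in its second argument. We prove three results.

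1. A $C^1$ quasiperiodic solution of (2) has at most $N$ frequencies. For $N=2$ there is no invariant $C^1$ three-torus, whatever the motion on it (Theorem 1).
2. The chain (1) has attracting tori with exactly $N$ frequencies (Theorem 2).
3. For $N=2$, system (1) has arbitrarily long cascades of torus doublings, followed by chaos (Theorem 3).

Section II studies the Poincaré map and proves the bound. Section III analyses two resonances and shows that the bound is sharp. Section IV treats torus doubling and chaos, and Section V concludes.

## II. Stability analysis

With $\tau=\Omega t$, equation (2) defines a flow on $\mathbb R^{2N}\times S^1$. We study compact invariant sets, so we may cut off $V$ for large $|x|$. The Poincaré map $P$ of the section $\tau=0$ is then a diffeomorphism of $\mathbb R^{2N}$. Since the Hessian of $V$ is symmetric, the form $\varpi=\sum dx_i\wedge d\dot x_i$ decays at rate $\alpha$:
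$$P^*\varpi=c\,\varpi,\qquad c=e^{-2\pi\alpha/\Omega}<1. \tag{3}$$

A solution is *$C^1$ quasiperiodic* if $(x,\dot x)(t)=W(\nu t)$ for some $W\in C^1(\mathbb T^d,\mathbb R^{2N})$ and $\nu\in\mathbb R^d$. Its *number of frequencies* is the dimension of its orbit closure in $\mathbb R^{2N}\times S^1$. Equivalently, it is the rank of the group generated by $\Omega$ and the Fourier exponents of the solution. A *closed* manifold is compact and has no boundary.

**Theorem 1.** *Let $\alpha$, $\Omega$ and $V$ in (2) be arbitrary as above.*

*(a) A $C^1$ quasiperiodic solution has at most $N$ frequencies.*

*(b) If $N=2$, every closed $C^1$ submanifold $\Sigma\subset\mathbb R^4$ with $P(\Sigma)=\Sigma$ has dimension at most one.*

For one oscillator, invariant curves are excluded because the enclosed area would shrink. We replace area by Hofer's displacement energy [11]. For a compact set $K$, this energy $\mathcal E(K)$ is the infimum of $\int_0^1(\max G_t-\min G_t)\,dt$ over compactly supported Hamiltonians $G_t$ whose time-one map moves $K$ off itself. It is finite, since a cut-off translation displaces $K$.

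If $G_t$ generates a map $g$ that displaces $K$, then by (3) $c\,G_t\circ P^{-1}$ generates $PgP^{-1}$, which displaces $P(K)$. Hence $\mathcal E(P(K))\le c\,\mathcal E(K)$, and
$$P(K)=K\quad\Longrightarrow\quad\mathcal E(K)=0. \tag{4}$$
A similar scaling, of the spectral distance, is used in [12].

An $N$-dimensional submanifold is *Lagrangian* if $\varpi$ vanishes on it. We use Chekanov's theorem [13], which refines work of Gromov [14]: for a closed smooth Lagrangian $\Sigma'\subset\mathbb C^N$, the energy $\mathcal E(\Sigma')$ is at least the infimum of the areas of nonconstant holomorphic discs with boundary on $\Sigma'$. Invariant tori often have limited smoothness, so we need a $C^1$ version.

**Lemma 1.** *A closed $C^1$ Lagrangian submanifold $\Sigma$ has $\mathcal E(\Sigma)>0$.*

*Proof.* We first approximate $\Sigma$ by smooth Lagrangians. Locally, in suitable unitary coordinates, $\Sigma$ is a graph $p=\nabla F(q)$ with $F\in C^2$. Replace $F$ by $(1-\chi)F+\chi\tilde F$, where $\chi$ is a cutoff and $\tilde F$ is a mollification of $F$. This changes $\Sigma$ arbitrarily little in $C^1$ and keeps it Lagrangian. The result is smooth in the interior of $\{\chi=1\}$ and wherever it was smooth before. Finitely many such steps give a smooth Lagrangian $\Sigma'=j(\Sigma)$, with $j$ an embedding close to the inclusion.

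Fix $r>0$ such that the $2r$-neighbourhood $U$ of $\Sigma$ retracts onto $\Sigma$, and take $|j-\mathrm{id}|<r$. Suppose a holomorphic disc with boundary $j\circ\gamma$ lies in $U$. The loop $\gamma$ is homotopic to $j\circ\gamma$ in $U$, so the retraction shows that $\gamma$ is contractible in $\Sigma$. Then $j\circ\gamma$ is contractible in $\Sigma'$, and the disc has zero area by Stokes' theorem.

A nonconstant disc therefore passes through a point at distance more than $r$ from $\Sigma'$. By Lelong's inequality its area is at least $\pi r^2$, so $\mathcal E(\Sigma')\ge\pi r^2$. A map that displaces $\Sigma$ also displaces every sufficiently close $\Sigma'$. Thus $\mathcal E(\Sigma)\ge\pi r^2$. ∎

*Proof of Theorem 1.* (a) Let $G$ be the closure of $\{(\nu t,\Omega t)\}$ in $\mathbb T^{d+1}$. The map $\widetilde W(\theta,\tau)=(W(\theta),\tau)$ carries the linear flow on the torus $G$, all of whose orbits are dense, to the flow of (2).

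If $\widetilde W(g)=\widetilde W(g')$, uniqueness of solutions and density show that $g-g'$ is a period of $\widetilde W$. After dividing $G$ by the group of periods, $\widetilde W$ is injective. The set where its derivative has maximal rank is open and invariant, so it is all of $G$. An injective map of constant rank is an immersion. Hence $\widetilde W$ is an embedding.

The section $\tau=0$ of its image is a closed $C^1$ manifold $\Sigma$ of dimension $\dim G-1$, on which $P$ acts as a translation. Translations preserve the supremum norm of $\varpi|_\Sigma$ in the flat metric, so (3) gives $\varpi|_\Sigma=0$. Thus $\dim\Sigma\le N$. Equality would make $\Sigma$ Lagrangian, contradicting (4) and Lemma 1.

(b) If $\Sigma$ is a surface, then $\int_\Sigma|\varpi|=c\int_\Sigma|\varpi|$. So $\Sigma$ is Lagrangian (compare [10]), and we have the same contradiction. If $\Sigma$ is a hypersurface, the bounded components of its complement form an invariant set of finite positive volume. This is impossible because $\det DP=c^2$. ∎

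By (3), the multipliers of a period-$n$ orbit form pairs with product $c^n$, so at most $N$ of them lie on the unit circle. Even a multiple Hopf bifurcation thus supplies at most $\lfloor N/2\rfloor$ critical pairs. To gain $N-1$ frequencies we use a resonance that involves all modes at once.

## III. Local bifurcations

### A. Normal form

Let all $k_i>0$ and put $x_i=1+u_i$. Then
$$\ddot u+\alpha\dot u+(2+L)u+3u^2+u^3=(f\cos\tau,0,\dots,0),$$
with powers taken componentwise. The matrix $2+L$ is tridiagonal with nonzero off-diagonal entries. Its eigenvalues $2=\omega_1^2<\dots<\omega_N^2$ are therefore simple, and its orthonormal eigenvectors $v_j$ can be chosen with first component $v_{j1}>0$.

Write $u=\sum q_jv_j$, $p_j=\dot q_j+\alpha q_j/2$ and
$$z_j=\frac{\omega_jq_j-ip_j}{\sqrt{2\omega_j}}=\sqrt{I_j}\,e^{i\theta_j}.$$
The equations become
$$\dot I=-\alpha I-\partial_\theta H,\qquad\dot\theta=\partial_IH, \tag{5}$$
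$$H=\omega\cdot I+\sum_i\Big(u_i^3+\frac{u_i^4}4\Big)-\frac{\alpha^2}8|q|^2-fu_1\cos\tau .$$

Fix a base point $(k^*,\Omega^*)$ with frequencies $\omega^*$. Call $z^a\bar z^be^{il\tau}$ *resonant* if $(a-b)\cdot\omega^*+l\Omega^*=0$. Give $z,\bar z,\alpha$ weight one and $f$ weight two. Terms of $H$ independent of $z,\bar z$ are discarded.

**Lemma 2.** *For every $M$ there is an analytic change of variables, periodic in $\tau$ and defined for small $(z,\alpha,f)$ and $(k,\Omega)$ near the base point, after which (5) holds with $H=Z+(\text{terms of weight}\ge M)$. Here $Z$ is a resonant polynomial in $(z,\bar z,\alpha,f)$, analytic in $(k,\Omega)$, whose terms without $f$ do not depend on $\tau$. Below weight $M$,*
$$Z=Z_0+fZ_1+(\text{terms divisible by }\alpha\text{ or }f^2),$$
*where $Z_0$ is the Birkhoff normal form at $\alpha=f=0$, obtained by a transformation $\Phi$, and $Z_1$ is the resonant part of $-(u_1\circ\Phi)\cos\tau$.*

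*Proof.* The vector field is $X_H-\frac\alpha2E$, with $E=q\partial_q+p\partial_p$. Transform it by the time-one map of a polynomial Hamiltonian $\chi$ of weight $w\ge3$. Since $[E,X_\chi]=X_{E\chi-2\chi}$, the damping term changes by a Hamiltonian field whose Hamiltonian is divisible by $\alpha$ and has weight at least $w+1$. So the form (5) is preserved. The nonresonant monomials of weight $w$ are removed by the usual division by $i[(a-b)\cdot\omega+l\Omega]$.

First apply $\Phi$. Then remove the remaining nonresonant monomials, all divisible by $\alpha$ or $f$, in order of increasing weight. At $\alpha=0$ and to first order in $f$, this second stage adds a bracket of $Z_0$ with a nonresonant polynomial and a $\tau$-derivative of that polynomial. Neither has a resonant part. ∎

We also need persistence of tori uniformly in the speed of rotation.

**Lemma 3.** *Fix $r\ge1$ and consider one of the following systems, with $\Lambda$ constant.*

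*(a) $\dot\theta=\Lambda$, $\dot Y=BY$, where $\theta\in\mathbb T^N$, $\langle BY,Y\rangle\le-|Y|^2$ and $\operatorname{tr}B$ is fixed. Its torus is $Y=0$.*

*(b) $\dot\theta=\Lambda$, $\dot Y=F(Y)$, where $\theta\in S^1$ and $F$ has a hyperbolic periodic orbit $\gamma$. Its torus is $S^1\times\gamma$.*

*Every sufficiently $C^{r+1}$-small perturbation has a $C^r$-close normally hyperbolic torus of the same stability type, depending continuously on parameters. The required smallness is independent of $\Lambda$ and $B$.*

*Proof.* By variation of constants, the perturbed and unperturbed time-one maps are close uniformly in $\Lambda$ and $B$. The unperturbed maps lie in a compact family of diffeomorphisms, because only $\Lambda$ modulo $2\pi$ matters, $\|e^B\|\le e^{-1}$, and $\det e^B$ is fixed. The torus is $r$-normally hyperbolic for each member. The persistence theorem [15, Theorem 4.1] therefore applies uniformly. Local uniqueness makes the perturbed torus invariant under the flow. ∎

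### B. Tori with $N$ frequencies

**Theorem 2.** *Let $N\ge2$. For a dense set of couplings $k\in(0,\infty)^{N-1}$ there are $\alpha,f,\Omega>0$ for which (1) has an exponentially attracting invariant $N$-torus, filled by $C^1$ quasiperiodic solutions with exactly $N$ frequencies.*

*Proof.* We use the combination resonance $\Omega\approx\omega_1+\dots+\omega_N$. Such resonances are classical in formal perturbation theory [16].

**Step 1: two nonzero coefficients.** For rationally independent $\omega_j$ we have $Z_0=\omega\cdot I+h_2(I)+\cdots$, with $h_2$ quadratic. Put $h(k)=h_2(1,\dots,1)$, and let $g(k)$ be the coefficient of $z_1\cdots z_N$ in $u_1\circ\Phi$.

Treat $z$ and $\bar z$ as independent. On $\bar z=0$ the Birkhoff flow is $\dot z_j=i\omega_jz_j$. So the coefficients $U_S$ of $\prod_{j\in S}z_j$ in $U=u\circ\Phi|_{\bar z=0}$ satisfy
$$\Big[\Big(\sum_{j\in S}\omega_j\Big)^2-2-L\Big]U_S=[3U^2+U^3]_S\quad(|S|\ge2),\qquad U_{\{j\}}=\frac{v_j}{\sqrt{2\omega_j}}. \tag{6}$$
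This recursion determines $g$. The formula for $h$ involves only the divisors $\pm\omega_i\pm\omega_j\pm\omega_l$. Both $g$ and $h$ are therefore quotients of real-analytic functions on $(0,\infty)^{N-1}$.

Let $k\to0$ along a ray. The $v_j$ stay fixed, $\omega_j\to\sqrt2$, and none of these divisors tends to zero. The limit of (6) is solved by
$$U_i=\frac{w_i}{1-w_i/2},\qquad w_i=2^{-3/4}\sum_jv_{ji}z_j .$$
Indeed, $\mathcal D=\sum z_j\partial_{z_j}$ gives $\mathcal DU=U+U^2/2$, hence $2(\mathcal D^2-1)U=3U^2+U^3$. This generating function is due to Brown [17], in quantum field theory. It yields
$$g\to N!\,2^{1-7N/4}\prod_jv_{j1}\ne0 .$$

In the same limit the cubic terms of $H$ are removed site by site. The quartic Birkhoff coefficient of one double-well oscillator is $\frac3{16}-\frac{15}{16}=-\frac34$. So $h$ tends to the average over $\theta$ of $-\frac34\sum_i|\sum_jv_{ji}e^{i\theta_j}|^4$, which is negative. By analyticity, $g$ and $h$ are finite and nonzero for almost every $k$.

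**Step 2: the base point.** By the Cauchy–Binet formula, the $j$th elementary symmetric function of the eigenvalues of $L$ is a combination, with positive coefficients, of all products of $j$ distinct $k_i$. The lexicographically leading monomials $k_1\cdots k_j$, $1\le j<N$, are multiplicatively independent. So these functions are algebraically independent, and $k\mapsto(\omega_2,\dots,\omega_N)$ is a local diffeomorphism almost everywhere.

Any open set of couplings thus contains a point $k^*$ where this map is a local diffeomorphism, $gh\ne0$, and $\omega^*$ is Diophantine. Put $\Omega^*=\sum\omega_j^*$ and $\psi=\sum\theta_j-\tau$. Then $Z$ depends on the angles only through $\psi$.

**Step 3: the truncated system.** Take $f=\varepsilon^2$, $\alpha=\varepsilon^{N+1}$ and $I_j$ near $\varepsilon^2$. A term of $Z$ that depends on $\psi$ contains $f$ and either $z_1\cdots z_N$ or its conjugate. These terms therefore sum to
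$$-fg\sqrt{I_1\cdots I_N}\cos\psi+O(\varepsilon^{N+3}).$$
For $H=Z$, the differences $I_j-I_1$ decay exactly as $e^{-\alpha t}$. On the set $I_1=\dots=I_N=J$, with $\Gamma(J,\psi)=Z(J,\dots,J,\psi)$,
$$\dot J=-\alpha J-\Gamma_\psi,\qquad\dot\psi=\Gamma_J-\Omega .$$

We require an equilibrium with $J=\varepsilon^2$. After division of the first equation by $\varepsilon^{N+2}$, the conditions are $g\sin\psi=O(\varepsilon)$ and $\Omega=\sum\omega_j(k)+O(\varepsilon)$. The implicit function theorem gives solutions $\psi_*$ and $\Omega$, continuous in $k$ near $k^*$. We take $\psi_*$ near $0$ or $\pi$ so that $gh\cos\psi_*>0$. At this equilibrium
$$\Gamma_{JJ}=2h+O(\varepsilon),\quad\Gamma_{\psi\psi}=\varepsilon^{N+2}\big(g\cos\psi_*+O(\varepsilon)\big),\quad\Gamma_{J\psi}=O(\varepsilon^{N+1}).$$
For $N=2$ the first estimate uses that the leading resonant term is linear in $J$.

The planar linearization has trace $-\alpha$ and determinant $2|gh|\varepsilon^{N+2}(1+O(\varepsilon))\gg\alpha^2$. Its eigenvalues thus have real part $-\alpha/2$. So the truncated system has the invariant torus
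$$y:=(I_1-\varepsilon^2,\dots,I_N-\varepsilon^2,\psi-\psi_*)=0,\qquad\theta\in\mathbb T^N .$$
Its normal linearization $B$ is a constant matrix, bounded as $\varepsilon\to0$. It has trace $-N\alpha$, and its eigenvalues have real part at most $-\alpha/2$.

**Step 4: the full system.** Schur triangularization gives $\|e^{Bt}\|\le C(1+t)^Ne^{-\alpha t/2}$. Hence the norm defined by $\|y\|_*^2=\int_0^\infty e^{\alpha t/2}|e^{Bt}y|^2dt$ satisfies
$$C^{-1}|y|^2\le\|y\|_*^2\le C\alpha^{-2N-1}|y|^2,\qquad\langle By,y\rangle_*\le-\tfrac\alpha4\|y\|_*^2 .$$
Take $M=2Q$ and put $y=\varepsilon^QY$. Use coordinates for $Y$ that are orthonormal for this norm, and measure time in units of $4/\alpha$. The linearized system then has the form of Lemma 3(a).

The vector field is analytic and bounded for complex $|y|\le\varepsilon^2/2$, and the remainder of Lemma 2 contributes $O(\varepsilon^{M-2})$ to it. Cauchy estimates show that on $\|Y\|_*\le1$ the perturbation is $O(\varepsilon^{Q-Q_0})$ in every fixed $C^r$ norm. The exponent $Q_0$ accounts for the powers of $\alpha$ and $\varepsilon^2$ above and depends only on $N$.

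Fix $Q>Q_0+N+2$. Lemma 3 gives an exponentially attracting torus, on which, in the original time,
$$\dot\theta=\omega(k)+p_k(\theta),\qquad\|p_k\|_{C^r}=O(\varepsilon).$$
The function $p_k$ is continuous in $k$ in the supremum norm.

**Step 5: quasiperiodicity.** We use the Arnold–Moser theorem in its finitely differentiable form [18]. For Diophantine $\omega^*$ there is $r$ such that each $C^r$-small field $p$ admits a constant vector $\lambda(p)$ and a $C^1$ diffeomorphism $\Psi$ carrying the constant field $\omega^*$ to $\omega^*+\lambda(p)+p$. Moreover $\lambda\to0$, and $\Psi\to\mathrm{id}$ in $C^1$, as $p\to0$.

The vector $\lambda$ is continuous in $p$. To see this, take two fields $p_1,p_2$. Along a lifted trajectory of $\omega^*+\lambda_2+p_2$,
$$\tfrac d{dt}\Psi_1^{-1}(\theta)=\omega^*+D\Psi_1^{-1}\,(\lambda_2-\lambda_1+p_2-p_1).$$
The left side has time average $\omega^*$, and $\|D\Psi_1^{-1}-1\|\le\frac12$. Hence $|\lambda_2-\lambda_1|\le3\|p_2-p_1\|_{C^0}$.

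The map $(k,s)\mapsto\omega(k)/s-\omega^*$ vanishes at $(k^*,1)$ and is a local diffeomorphism there. For small $\varepsilon$, Brouwer's theorem gives $(k,s)$ arbitrarily near $(k^*,1)$ with $\omega(k)/s-\omega^*=\lambda(p_k/s)$. For this $k$, the flow on the torus is $C^1$ conjugate to the linear flow with frequency vector $s\omega^*$. ∎

### C. The 1:2:3 resonance of two oscillators

Now let $N=2$, $k^*=3$ and $\Omega^*=3\sqrt2$, so that $\omega^*=(\sqrt2,2\sqrt2)$. With $u_{1,2}=s\pm d$, the free equations are
$$\ddot s+2s+3s^2+3d^2+s^3+3sd^2=0,\qquad\ddot d+8d+6sd+3s^2d+d^3=0 .$$
For $f=0$ there is the symmetry $d\to-d$, which the normalization preserves. It excludes the resonant monomial $z_1^2\bar z_2$, so the unforced part of $Z$ depends only on $I$ below degree six.

Put $c_0=2^{-5/4}$, $A=c_0z_1$ and $B=c_0z_2/\sqrt2$. The linear terms of $\Phi$ are $s_1=A+\bar A$ and $d_1=B+\bar B$. Substitution gives the quadratic terms
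$$s_2=\tfrac12(A^2+\bar A^2)+\tfrac1{10}(B^2+\bar B^2)-3|A|^2-3|B|^2,$$
$$d_2=\tfrac35(AB+\bar A\bar B)-(\bar AB+A\bar B).$$
At third order, the nonlinear terms of the two equations are
$$6s_1s_2+6d_1d_2+s_1^3+3s_1d_1^2=-12A|A|^2-\tfrac{72}5A|B|^2+4A^3-\tfrac{12}5\bar AB^2+\cdots,$$
$$6s_1d_2+6s_2d_1+3s_1^2d_1+d_1^3=-\tfrac{72}5B\big(|A|^2+|B|^2\big)+\cdots.$$
The squared frequencies are thus $2-12|A|^2-\frac{72}5|B|^2$ and $8-\frac{72}5(|A|^2+|B|^2)$. This means that
$$h_2=-\tfrac38I_1^2-\tfrac9{20}I_1I_2-\tfrac9{80}I_2^2 .$$
The terms of $u_1\circ\Phi$ of frequency $3\sqrt2$ and degree at most three are $\frac35AB+\frac14A^3-\frac3{20}\bar AB^2$.

Put $\psi=\theta_1+\theta_2-\tau$ and $\varphi=2\theta_1-\theta_2$. Lemma 2 with $M=6$ gives
$$H=\omega\cdot I+h_2-\frac{3f}{40}\Big[\sqrt{I_1I_2}\cos\psi+\tfrac{10}3c_0^3I_1^{3/2}\cos(\psi+\varphi)-c_0^3I_1^{1/2}I_2\cos(\psi-\varphi)\Big]+R. \tag{7}$$

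For $\rho,\nu>0$, real $\mu$ and a new small parameter $\varepsilon$, choose
$$\begin{aligned}
\alpha&=\varepsilon^5,& f&=\tfrac{40}3\varepsilon^5(1+\varepsilon^2\mu),\\
\omega_2=\sqrt{2+2k}&=2\sqrt2-\tfrac{69}{40}\rho\varepsilon^4-\nu\varepsilon^5,\quad&\Omega&=\sqrt2+\omega_2-\tfrac{15}8\rho\varepsilon^4 .
\end{aligned} \tag{8}$$
Only $f$ depends on $\mu$. Introduce $X,S,D$ by
$$\psi=-\tfrac\pi2+\varepsilon X,\qquad I_{1,2}=\rho\varepsilon^4+\varepsilon^6(S\pm D/2).$$
The change $(\theta_1,\theta_2,\tau)\mapsto(\psi,\varphi,\theta_1)$ is unimodular, so $(X,S,D,\varphi,\theta_1)$ are coordinates on a region of phase space.

Since $z=O(\varepsilon^2)$, each contribution to $R$ is $O(\varepsilon^{12})$. These contributions are:

- the terms of weight at least six;
- the terms divisible by $f^2$ or $\alpha f$;
- the changes in the coefficients of (7) caused by $k-3=O(\varepsilon^4)$;
- the unforced terms containing $\alpha$, which are $O(\alpha|I|^2+\alpha^2|I|)$. There is no term $\alpha I_j$, because the linear frequencies are $\sqrt{\omega_j^2-\alpha^2/4}$.

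By Cauchy estimates, $\partial_\theta R=O(\varepsilon^{12})$ and $\partial_IR=O(\varepsilon^8)$. Put $\beta=c_0^3\rho^{3/2}$. Using $\sqrt{I_1I_2}=\rho\varepsilon^4+\varepsilon^6S+O(\varepsilon^8)$, equations (5) and (7) give
$$\begin{aligned}
\dot I_1&=\varepsilon^{11}\big[-D/2+\rho(\mu-X^2/2)+11\beta\cos\varphi\big]+O(\varepsilon^{12}),\\
\dot I_2&=\varepsilon^{11}\big[D/2+\rho(\mu-X^2/2)-2\beta\cos\varphi\big]+O(\varepsilon^{12}),\\
\dot\psi&=-\varepsilon^6\big[X+\tfrac{15}8S+\tfrac{21}{80}D\big]+O(\varepsilon^7).
\end{aligned}$$
Also $\dot\varphi=\nu\varepsilon^5+O(\varepsilon^6)$ and $\dot\theta_1=\text{const}+O(\varepsilon^6)$. In the slow time $\alpha t$ we obtain
$$\begin{aligned}
X'&=-X-\tfrac{15}8S-\tfrac{21}{80}D,\quad& S'&=\rho\big(\mu-\tfrac12X^2\big)+\tfrac92\beta\cos\varphi,\\
D'&=-D+13\beta\cos\varphi,&\varphi'&=\nu,
\end{aligned} \tag{9}$$
together with $\theta_1'=\Lambda$, a large constant. The errors are $O(\varepsilon)$ in every $C^r$ norm, uniformly for bounded $(X,S,D,\mu)$.

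Finally put $Y=-\frac{15}{16}\rho X$ and $\widetilde D=D-13\beta\operatorname{Re}\frac{e^{i\varphi}}{1+i\nu}$. Then (9) becomes
$$Y''+Y'+Y^2=m+b\cos(\varphi+\varphi_0)-\tfrac{63}{256}\rho\widetilde D,\qquad\widetilde D'=-\widetilde D,\qquad\varphi'=\nu, \tag{10}$$
where $\varphi_0$ is a constant and
$$m=\tfrac{225}{128}\rho^2\mu,\qquad b=\tfrac{15}{16}c_0^3\rho^{5/2}\Big|\tfrac{135}{16}+\tfrac{273}{80}\,\tfrac{i\nu}{1+i\nu}\Big|>0 .$$

On the attracting set $\widetilde D=0$, this is the damped driven Helmholtz oscillator. Every triple $(m,b,\nu)$ with $b,\nu>0$ occurs. By Lemma 3(b), *each hyperbolic periodic solution of the Helmholtz oscillator produces an invariant two-torus of (1), which is attracting if the periodic solution is.*

## IV. Chaotic behavior

Period doublings of (10) now become torus doublings of (1). The idea that weak coupling to an extra phase permits many doublings goes back to the models in [2]. Resonances can destroy a torus very close to a doubling point [19]. We therefore describe each transition outside an arbitrarily short parameter interval, and confine the orbits to a thin tube inside that interval.

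**Theorem 3.** *For every $n\ge1$ there are $\rho,\nu,\delta_0>0$ and a strictly monotone sequence $\mu_0,\dots,\mu_{n+2}$ such that the following holds for (1) with $N=2$ and parameters (8), for each $\delta\in(0,\delta_0)$ and all sufficiently small $\varepsilon$.*

*(a) Let $0\le j\le n$. For $\mu$ between $\mu_j$ and $\mu_{j+1}$, at distance at least $\delta$ from both, there is a normally hyperbolic attracting two-torus $\mathcal T_j(\mu)$, continuous in $\mu$.*

*(b) Let $1\le j\le n$. In the coordinates of Section III C there is a compact neighbourhood $U_j$ of a fixed two-torus, contained in a tubular neighbourhood of it, that is forward invariant for all $|\mu-\mu_j|\le\delta_0$. For $\delta\le|\mu-\mu_j|\le\delta_0$:*

- *on the side of $\mu_{j-1}$, every orbit in $U_j$ tends to $\mathcal T_{j-1}$;*
- *on the other side, $U_j$ contains $\mathcal T_j$ and a saddle torus.*

*The tubular projection is a diffeomorphism on $\mathcal T_{j-1}$ and on the saddle torus. It is a double covering on $\mathcal T_j$.*

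*(c) At $\mu=\mu_{n+2}$, the map $P$ has a compact invariant set of positive topological entropy.*

*Proof.* **Step 1: a homoclinic tangency.** We apply Melnikov's method, as Thompson [20] did for this oscillator. In (10) with $\widetilde D=0$, take
$$\nu=\ell,\qquad b=\hat b\,\ell^3,\qquad m=(\ell/\sigma)^4,\qquad Y=(\ell/\sigma)^2W .$$
After shifting time and multiplying it by $\ell/\sigma$,
$$W''+W^2-1=\frac\sigma\ell\big(\hat b\sigma^3\cos\sigma t-W'\big).$$
For $\ell=\infty$ there is the homoclinic orbit $W_0=-1+3\operatorname{sech}^2(t/\sqrt2)$. Its Melnikov function is
$$\int W_0'\big[\hat b\sigma^3\cos\sigma(t+t_0)-W_0'\big]dt=\frac{6\pi\hat b\sigma^5}{\sinh(\pi\sigma/\sqrt2)}\sin\sigma t_0-\frac{24\sqrt2}5 .$$

Choose $\hat b>0$ so that its maximum in $t_0$ is zero at $\sigma=1$. This maximum is nondegenerate. It crosses zero with nonzero speed, since the logarithmic derivative of the amplitude at $\sigma=1$ is $5-\frac\pi{\sqrt2}\coth\frac\pi{\sqrt2}>0$.

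Fix $\ell$ large, which fixes $b,\nu,\rho$. By Melnikov's formula for the splitting [21, §4.5] and the implicit function theorem, the period map has a quadratic homoclinic tangency that $\mu$ unfolds with nonzero speed. The saddle is dissipative, because the Jacobian of the period map is $e^{-2\pi/\nu}<1$.

**Step 2: the cascade in the limit system.** We use the rescaling theorem for such tangencies [22]. For each sufficiently high iterate of the period map there are coordinates $(\xi,\eta)$ and a monotone reparametrization $\zeta(\mu)$ in which that iterate is
$$(\xi,\eta)\mapsto(\eta,\zeta-\eta^2)+o(1). \tag{11}$$
The error tends to zero on any given compact set of $(\xi,\eta,\zeta)$, together with any fixed number of derivatives.

As $\zeta$ increases from $0$, the attracting cycle of $\eta\mapsto\zeta-\eta^2$ undergoes infinitely many period doublings, at $\frac34<\frac54<\dots<2$. They are nondegenerate and supercritical [23]: the multiplier crosses $-1$ with nonzero speed, and the Schwarzian derivative is negative. So the first $n$ of them persist in (11) for a high enough iterate, which we fix.

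Let $\mu_1,\dots,\mu_n$ be their parameter values. Let $\mu_0$ correspond to $\zeta=0$, let $\mu_{n+1}$ lie just beyond $\mu_n$, and let $\mu_{n+2}$ correspond to $\zeta=9$. The variable $\widetilde D$ only adds a contracting multiplier. Hence (10) has hyperbolic attracting periodic orbits $\gamma_j(\mu)$ between $\mu_j$ and $\mu_{j+1}$ for $0\le j\le n$, and $\gamma_j$ is born from $\gamma_{j-1}$ in a supercritical period doubling.

**Step 3: passage to (1).** At $\mu_j$ the orbit $\gamma_{j-1}$ is still asymptotically stable. A small sublevel set of a smooth Lyapunov function is therefore a neighbourhood into which the vector field points strictly. This remains true for $|\mu-\mu_j|\le\delta_0$ if $\delta_0$ is small.

By the period-doubling normal form, $\gamma_{j-1}$ attracts this whole neighbourhood before the bifurcation. Afterwards the neighbourhood contains the saddle orbit $\gamma_{j-1}$ and the attracting orbit $\gamma_j$, which runs around it twice.

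Let $U_j$ be the product of this neighbourhood with the $\theta_1$-circle. It remains forward invariant under the $O(\varepsilon)$ errors in (9). Lemma 3(b) applies uniformly on the compact parameter intervals at distance at least $\delta$ from the $\mu_j$. It gives tori $C^1$-close to the products of these periodic orbits with $S^1$. This proves (a) and the statements about the projection.

Before the bifurcation, all unperturbed orbits in $U_j$ enter a small neighbourhood of $\gamma_{j-1}\times S^1$ in bounded time. So do the perturbed orbits, which then tend to $\mathcal T_{j-1}$. This proves (b).

**Step 4: chaos.** At $\zeta=9$, consider in the section $\varphi=\text{const}$ the two boxes
$$\mathcal B_\pm=\{|\xi|\le5,\ 2\le\pm\eta\le4,\ |\widetilde D|\le d_0,\ \theta_1\in S^1\}.$$
Take $d_0$ small and then $\varepsilon$ small. Let $\Pi$ be the return map of (1) after the number of turns of $\varphi$ fixed in Step 2.

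By (11), $\Pi$ sends both boxes into $\{|\xi|<5,\ |\widetilde D|<d_0\}$. It sends the faces $|\eta|=2$ into $\eta>4$ and the faces $|\eta|=4$ into $\eta<-4$. Every path that crosses either box in the $\eta$ direction thus has subpaths whose images cross $\mathcal B_+$ and $\mathcal B_-$.

By induction, every finite itinerary occurs. By compactness, $\Pi$ has a compact invariant set that factors onto the full shift on two symbols. The return times are bounded, so the flow, and hence $P$, has positive topological entropy. ∎

## V. Conclusion

For $N$ equally damped oscillators with potential forces and periodic driving, the largest number of frequencies of a $C^1$ quasiperiodic motion is exactly $N$. This is one fewer than the vanishing of the symplectic form allows, and double-well Duffing chains attain it on attractors.

For the pair of oscillators in [4], the route to chaos through a $C^1$ three-torus is excluded for all parameters, including the values $k=5$, $\alpha=0.1$ used there. Torus doubling does occur in this model, and the number of successive doublings has no upper bound.

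Theorems 2 and 3 use weak damping, and Theorem 3 uses $k$ near $3$ and $\Omega$ near $3\sqrt2$. They therefore do not verify the individual diagrams of [4]. We have also not excluded invariant tori that are merely continuous.
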